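\documentclass[11pt,reqno]{amsart}
\usepackage[text={160mm,235mm},centering]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\NS}{{\rm NS}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Diag}{{\rm diag}}
\newcommand{\tr}{{\rm tr}}

\begin{document}

\title{The 85 lines and the Picard number of the Yu--Zhu quintic, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yu and Zhu found a pencil of quintic surfaces whose smooth members contain exactly $85$ lines, and showed with a computer that one of them has Picard number $43$. We give simpler proofs of both statements, with no machine computation. The lines are counted by means of a normal form for a binary quartic and its Hessian. The Picard number is obtained from the holomorphic $2$-forms, without using any curve on the surface.
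\end{abstract}
\maketitle

\section{Introduction}
Varieties are complex unless another field is named. A smooth quintic surface $X\subset\P^3$ has at most $127$ lines by Rams--Sch\"utt \cite{RS20}, and its Picard number $\rho(X)$ is at most $h^{1,1}(X)=45$. Sch\"utt \cite{Sch11} attained $45$ on the resolution of a singular quintic. Among smooth quintics, the best known values were until recently $75$ lines and $\rho=41$, both realized by the Barth quintic (see \cite{RS14}). Yu--Zhu \cite{YZ26} improved both values, and the purpose of this note is to simplify their two proofs.

\begin{theorem}[{\cite[Theorem 1.1]{YZ26}}]\label{thm:lines}
Let $t\in\C\setminus\{0,1\}$ and
$$F_t=(x_3-x_4)(x_1^4-3x_2^4)-6(x_3+x_4)x_1^2x_2^2+x_3x_4(x_4^3-tx_3^3).$$
Then $X_t=V(F_t)\subset\P^3$ is a smooth surface with exactly $85$ lines.
\end{theorem}

We follow \cite{YZ26} in sorting the lines by their position relative to $L=V(x_3,x_4)$, and in the count of the $20$ lines meeting $L$. The main step concerns the $64$ lines skew to $L$. In \cite{YZ26} they come from six equations in four unknowns, which are solved by testing $16$ pairs of nested radicals. Our observation is that the two binary quartics multiplying $x_3$ and $x_4$ in $F_t$ are a tetrahedral form and its Hessian. Hence the equation takes the same simple shape at each zero of the first quartic (Lemma \ref{lem:normal}), and one substitution finds all the skew lines.

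\begin{theorem}[{\cite[Theorem 1.2]{YZ26}}]\label{thm:picard}
We have $\rho(X_{-1/8})=43$.
\end{theorem}

In \cite{YZ26}, the lower bound requires explicit equations of the $85$ lines and of four conics, and the rank of their $89\times89$ intersection matrix, found by computer. The upper bound requires an elliptic quotient surface, its singular fibers, and a Magma computation bounding its Mordell--Weil rank in characteristic $13$. We need none of these. An automorphism splits the transcendental part of $H^2(X_t,\Q)$ as $T^+\oplus T^-$. A count of monomials gives $\dim T^+\in\{4,6\}$, and a change of variables gives $\dim T^-=4$ whenever the genus one curve
\begin{equation}\label{eq:Et}
E_t:\quad \nu^2=\xi^4-4\xi^2+\frac4{1-t}
\end{equation}
has complex multiplication by $\Q(i)$. This accounts for the value $t=-1/8$, and also shows that $\rho(X_t)\geq43$ for a dense set of $t$ (Remark \ref{rem:dense}). Finally, two coefficients of $F_{-1/8}^{18}$ modulo $19$ exclude $\dim T^+=4$.

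The general methods are known. Tetrahedral forms are classical \cite{Kle84}, and the symmetries of the pencil were noted in \cite[Remark 3.2]{YZ26}. The study of the transcendental part through automorphisms goes back to Shioda \cite{Shi81}; see also \cite[Section 6]{Sch11}. For large Picard numbers obtained from complex multiplication, see Beauville \cite{Bea14}. For upper bounds obtained from a $p$-adic approximation of Frobenius, see Abbott--Kedlaya--Roe \cite{AKR10}. No statement of \cite{YZ26} is used in our proofs. We do not treat the further results of that paper, on integral generators of the N\'eron--Severi group and on other surfaces.

\section{A normal form and the lines}
In this section, we put $F_t$ in a normal form and deduce Theorem \ref{thm:lines}.

\subsection{Smoothness and the normal form}
Fix $t\neq0,1$ and write $z=x_3$, $w=x_4$. Then $F:=F_t=zf-wg+h$, where
$$f=x_1^4-6x_1^2x_2^2-3x_2^4,\qquad g=x_1^4+6x_1^2x_2^2-3x_2^4,\qquad h=zw(w^3-tz^3).$$
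For fixed $(z,w)\ne(0,0)$, consider the binary quartic
$$q_{z,w}=zf-wg=(z-w)(x_1^4-3x_2^4)-6(z+w)x_1^2x_2^2.$$
As a quadratic form in $x_1^2,x_2^2$ it has discriminant $48(z^2+zw+w^2)$. So it has four distinct zeros if $z^3\ne w^3$, in particular at each of the five distinct zeros of $h$. It is never the fourth power of a linear form: having no term $x_1^3x_2$, it would be a multiple of $x_1^4$ or $x_2^4$, forcing $z-w=z+w=0$.

\begin{lemma}\label{lem:smooth}
The surface $X_t$ is smooth.
\end{lemma}
\begin{proof}
Along $L$ we have $(\partial_zF,\partial_wF)=(f,-g)$, and $f,g$ have no common zero. At a singular point outside $L$, the identity
\begin{equation}\label{eq:euler}
h=F-\tfrac14(x_1\partial_{x_1}F+x_2\partial_{x_2}F)
\end{equation}
gives $h=0$. Then $q_{z,w}$ has distinct zeros, so the vanishing of its partial derivatives gives $x_1=x_2=0$. Now $\partial_zh=\partial_wh=0$, which is impossible as $h$ has distinct zeros.
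\end{proof}

\begin{lemma}\label{lem:normal}
For each of the four zeros of $f$ in $\P^1$, there are linear coordinates $x,y$ on the $(x_1,x_2)$-plane in which this zero is $y=0$ and
\begin{equation}\label{eq:normal}
f=4y(x^3-y^3),\qquad g=x(x^3+8y^3).
\end{equation}
\end{lemma}
\begin{proof}
A quartic $\sum_j\binom4j a_jx^{4-j}y^j$ has the classical $\SL_2$-invariants $I=a_0a_4-4a_1a_3+3a_2^2$ and $J=\det(a_{j+k})_{0\le j,k\le2}$, and its Hessian is a covariant. In the coordinates $x_1,x_2$, the form $f$ has $(a_0,\dots,a_4)=(1,0,-1,0,-3)$, so
$$I=0,\qquad J=4,\qquad f_{xy}^2-f_{xx}f_{yy}=144g.$$
Use $\SL_2$ to move the given simple zero to $y=0$, so that $a_0=0\ne a_1$. A diagonal substitution in $\SL_2$ and a shear $x\mapsto x+cy$ make $a_1=1$ and $a_2=0$. Then $I=0$ gives $a_3=0$, and $J=4$ gives $a_4=-4$. This is the formula for $f$, and its Hessian gives the formula for $g$.
\end{proof}

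Both proofs are valid over any algebraically closed field of characteristic different from $2$ and $3$.

\subsection{Counting the lines}
\begin{proof}[Proof of Theorem \ref{thm:lines}]
By Lemma \ref{lem:smooth}, only the count remains. A plane $(z,w)=s\,(z_0,w_0)$ through $L$ has coordinates $(x_1:x_2:s)$, and cuts $X_t$ in $L$ and the quartic curve
$$q_{z_0,w_0}(x_1,x_2)+h(z_0,w_0)s^4=0.$$
For the five planes with $h(z_0,w_0)=0$, this curve consists of four distinct lines, all different from $L$. In any other plane, a line on the curve would miss $(0:0:1)$. It would therefore express $s$ as a linear form in $x_1,x_2$, making $q_{z_0,w_0}$ a fourth power. So exactly $20$ other lines meet $L$.

On a line skew to $L$, the coordinates $x_1,x_2$ are linear forms in $z,w$. If the line lies on $X_t$, then $f$ vanishes at its point with $w=0$. Hence, in the coordinates \eqref{eq:normal} attached to some zero of $f$, the line is
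$$x=az+cw,\qquad y=bw.$$
Substitute this in $F$, set $z=1$ and divide by $w$. The line lies on $X_t$ if and only if
$$x^3(4b-x)-t=\bigl(4b^3(b+2x)-1\bigr)w^3,\qquad x=a+cw,$$
holds identically in $w$. The coefficients of $1,w,w^2$ give
$$a^3(4b-a)=t,\qquad a^2(3b-a)c=0,\qquad a(2b-a)c^2=0.$$
Thus $a\ne0$, so the line belongs to only one zero of $f$. Moreover $c=0$, since $a$ cannot equal both $3b$ and $2b$. The only other condition is then $4b^3(b+2a)=1$. With $r=a/b$, the conditions become
$$r^3(4-r)=4t(2r+1),\qquad 4b^4(2r+1)=1.$$
Neither $0$ nor $-1/2$ is a root of the first equation. A multiple root would also satisfy $r^2(3-r)=2t$. Eliminating $t$ gives $r^2=2r+2$, and then $t=(r+1)(3-r)=1$, which is excluded. So there are four values of $r$, and four values of $b$ for each. Every zero of $f$ thus contributes $16$ lines, and the total is $1+20+4\cdot16=85$.
\end{proof}

\section{The transcendental part and the Picard number}
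In this section, we prove Theorem \ref{thm:picard} by finding the dimension of $T=\NS(X)^\perp\subset H^2(X,\Q)$, where $X=X_t$. We have $\rho(X)=53-\dim T$. By the Lefschetz $(1,1)$-theorem, $T$ is the smallest rational subspace whose complexification contains $H^{2,0}(X)$.

Let $R=\C[x_1,\dots,x_4]/(\partial_{x_1}F,\dots,\partial_{x_4}F)$, and let $\Omega$ be the contraction of $dx_1\wedge\dots\wedge dx_4$ with the Euler vector field. By Griffiths \cite{Gri69}, the residues of $P\Omega/F$ and $P\Omega/F^2$ define isomorphisms
$$R_1\cong H^{2,0}(X),\qquad R_6\cong H^{1,1}_{\rm prim}(X),$$
and taking residues commutes with linear automorphisms of $X$. We write $\omega_P$ for the $2$-form attached to $P\in R_1$.

Fix coordinates $(x,y,z,w)$ as in Lemma \ref{lem:normal} and a primitive cube root of unity $\zeta$, and put
$$\gamma=\Diag(-1,-\zeta,1,\zeta).$$
This map multiplies $F$ by $\zeta$ and $\Omega$ by $\zeta^2$. So it acts on $X$, fixes $\Omega/F^2$, and has eigenvalues $-\zeta,-\zeta^2,\zeta,\zeta^2$ on $\omega_x,\omega_y,\omega_z,\omega_w$. Let $T^+$ (resp.\ $T^-$) be the smallest rational subspace whose complexification contains $\omega_z,\omega_w$ (resp.\ $\omega_x,\omega_y$). By minimality, $T=T^++T^-$ and $\gamma^2\pm\gamma+1$ annihilates $T^\pm$. Therefore
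$$T=T^+\oplus T^-,\qquad T^\pm=\ker(\gamma^2\pm\gamma+1\mid T).$$
In particular, each of $T^\pm$ is a Hodge structure of even dimension with $h^{2,0}=2$.

\subsection{The lower bound}
\begin{lemma}\label{lem:plus}
The dimension of $T^+$ is $4$ or $6$.
\end{lemma}
\begin{proof}
Let $G$ be the finite group, acting trivially on $z,w$, generated by the reflections
\begin{equation}\label{eq:reflections}
(x_1,x_2)\mapsto(-x_1,x_2),\qquad (x_1,x_2)\mapsto(\lambda x_2,\lambda^{-1}x_1)\quad\text{for all $\lambda$ with }\lambda^4=-3.
\end{equation}
It contains $\Diag(-1,1)$ and $\Diag(i,-i)$, whose common invariants form the ring $\C[x_1^4,x_2^4,x_1^2x_2^2]$. The reflections of the second kind fix $x_1^2x_2^2$ and exchange $x_1^4$ with $-3x_2^4$. Hence
$$\C[x_1,x_2]^G=\C[x_1^4-3x_2^4,\,x_1^2x_2^2]=\C[f,g].$$
Each reflection acts as $-1$ on $\omega_z,\omega_w$, hence on $T^+$, and also on $\Omega/F^2$. So the $(1,1)$-part of $T^+$ lies in $R_6^G$.

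In $R$ we have $f=-\partial_zh$ and $g=\partial_wh$, and also $h=0$ by \eqref{eq:euler}. Thus $R^G$ is a quotient of $\C[z,w]/(h)$, and $R_6^G$ is spanned by
$$z^6,\quad z^3w^3,\quad w^6,\quad z^5w,\quad z^4w^2.$$
The first three are fixed by $\gamma$, which has no eigenvalue $1$ on $T^+$. So $h^{1,1}(T^+)\le2$.
\end{proof}

\begin{lemma}\label{lem:minus}
If the curve $E_t$ in \eqref{eq:Et} has complex multiplication by $\Q(i)$, then $\dim T^-=4$. This is the case for $t=-1/8$.
\end{lemma}
\begin{proof}
Call a holomorphic form on a smooth projective variety \emph{Gaussian} if its class is a complex multiple of a class with coefficients in $\Q(i)$. Pullbacks and wedge products of Gaussian forms are Gaussian. It suffices to show that $\omega_{x_1}$ is Gaussian. Indeed, then so is $\omega_{x_2}$ by \eqref{eq:reflections}, and after rescaling, the real and imaginary parts of these two classes span $T^-$.

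Consider the smooth projective curves given by
$$E:\ n^2=s^4+1,\qquad D:\ m^2=(v^4-1)^2+\frac{4v^4}{1-t}.$$
The form $ds/n$ on the genus one curve $E$ is Gaussian, because $s\mapsto is$ multiplies it by $i$. The form $d\xi/\nu$ on $E_t$ is Gaussian by hypothesis. Its pullback under the map $D\to E_t$, $(\xi,\nu)=(v+v^{-1},mv^{-2})$, is $\theta=(v^2-1)\,dv/m$. With $\iota(v,m)=(iv,m)$, it follows that
$$v^2\,dv/m=\tfrac12(\theta+i\,\iota^*\theta)$$
is Gaussian.

In the chart $z=1$ we have $\partial_{x_1}F=4x_1\eta$, where $\eta=(1-w)x_1^2-3(1+w)x_2^2$. So $\omega_{x_1}$ is a constant multiple of $dx_2\wedge dw/\eta$. Completing the square in $F=0$ gives
$$\eta^2=Ax_2^4+B,\qquad A=12(w^2+w+1),\quad B=w(w-1)(w^3-t).$$
Adjoin fourth roots of $A$ and $B$ to $\C(X)$, and put
$$s=\frac{A^{1/4}x_2}{B^{1/4}},\qquad n=\frac{\eta}{B^{1/2}},\qquad v=\frac1w\Bigl(\frac{AB}{12(1-t)}\Bigr)^{1/4},\qquad m=\frac{w^3-tw^{-3}}{1-t}.$$
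Then $(s,n)$ satisfies the equation of $E$. From $(1-t)v^4=w^3+tw^{-3}-1-t$ we see that $(v,m)$ satisfies the equation of $D$, and that $4v^3dv=3m\,dw/w$. Choose a smooth projective model $S$ of the enlarged field on which the maps to $X$, $E$ and $D$ are morphisms. On $S$,
$$\frac{dx_2\wedge dw}{\eta}=\frac{ds}{n}\wedge\frac{dw}{(AB)^{1/4}}={\rm const}\cdot\frac{ds}{n}\wedge\frac{v^2\,dv}{m}.$$
So the pullback of $\omega_{x_1}$ under $\pi:S\to X$ is Gaussian. Since $\pi_*\pi^*=\deg\pi$ on rational cohomology, $\omega_{x_1}$ is Gaussian.

For $t=-1/8$, the map $(e,k)=(\xi^2,\xi\nu)$ sends $E_t$ onto the curve $k^2=e(e-\frac43)(e-\frac83)$. The three roots are equally spaced, so this curve has $j=1728$, and $E_t$ is isogenous to $\C/\Z[i]$.
\end{proof}

\subsection{The upper bound}
Now let $t=-1/8$ and $p=19$, so that $t\equiv7$, $t^2\equiv11$ and $t^3\equiv1\pmod p$. Regard $\zeta$ as an element of $\Z_p$, and embed $\overline{\Q}_p$ in $\C$ accordingly. In the coordinates \eqref{eq:normal}, both $X$ and $\gamma$ are defined over $\Z_p$. The reduction $\bar X$ is smooth by Lemmas \ref{lem:smooth} and \ref{lem:normal}, applied over $\overline{\F}_p$. Let $\Phi$ be its Frobenius endomorphism, which commutes with $\gamma$.

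\begin{lemma}\label{lem:hasse}
The eigenspaces of $\gamma$ in $H^2(\bar X,\mathcal O)$ for $\zeta$ and $\zeta^2$ are one-dimensional, and $\Phi$ acts on them by $11$ and $-2$, respectively.
\end{lemma}
\begin{proof}
The space $H^2(\bar X,\mathcal O)\cong H^3(\P^3,\mathcal I_{\bar X})$ has a basis of \v Cech classes $F/(xyzw\cdot u)$, where $u=x,y,z,w$, and $\Phi$ raises cocycles to the $p$-th power. On this basis $\gamma$ has the distinct eigenvalues $-\zeta^2,-\zeta,\zeta^2,\zeta$. So $\Phi$ is diagonal, and its entry $\mu_u$ is the coefficient of $(xyzw\cdot u)^{18}$ in $F^{18}$. We must find $\mu_w$ and $\mu_z$.

The part of $F^{18}$ of degree $36$ in $x,y$ is $\binom{18}9(zf-wg)^9h^9\equiv(wg-zf)^9h^9$. By \eqref{eq:normal}, the coefficient $c_j$ of $x^{18}y^{18}$ in $f^jg^{9-j}$ vanishes unless $3\mid j$, and $c_{3k}$ is the coefficient of $Y^{6-k}$ in $64^k(1-Y)^{3k}(1+8Y)^{9-3k}$. The binomial theorem gives
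$$c_0=-c_9=84\cdot2^{18}\equiv8,\qquad c_3=-c_6=2^{12}(3072-2880+480-15)\equiv7.$$
As $\binom93\cdot7\equiv-1$, the coefficient of $x^{18}y^{18}$ in $F^{18}$ is congruent to
$$(8z^9+z^6w^3+z^3w^6+8w^9)\,z^9w^9(w^3-tz^3)^9.$$
Taking the coefficients of $z^{18}w^{36}$ and $z^{36}w^{18}$, we obtain
\begin{align*}
\mu_w&=8-9t+36t^2-8\cdot84t^3\equiv8-63+396-672\equiv11,\\
\mu_z&=8\cdot84t^6-36t^7+9t^8-8t^9\equiv672-252+99-8\equiv-2.\qedhere
\end{align*}
\end{proof}

Besides the Lefschetz trace formula, we use two standard facts about a smooth projective variety $Z$ over $\F_p$. The eigenvalues of Frobenius on its $\ell$-adic $H^2$, for $\ell\ne p$, are algebraic integers of absolute value $p$ in every complex embedding \cite{Del74}. Also, by \cite{Ful78},
\begin{equation}\label{eq:fulton}
\#Z(\F_p)\equiv\sum_k(-1)^k\,\tr\bigl({\rm Frob}\mid H^k(Z,\mathcal O_Z)\bigr)\pmod p.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:picard}]
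By Lemmas \ref{lem:plus} and \ref{lem:minus}, $\rho(X)=49-\dim T^+$, and it remains to exclude $\dim T^+=4$.

By smooth proper base change, $\Phi$ acts on $H^2(X,\Q_\ell)$. Cycle classes are Galois equivariant, so $\Phi/p$ is an isometry preserving the lattice $\NS(X)$. Hence $\Phi$ preserves $T\otimes\Q_\ell$, and the trace of $\gamma^j\Phi$ on $\NS(X)$ lies in $p\Z$. Let $\tau_j$ be the trace of $\gamma^j\Phi$ on $T\otimes\Q_\ell$. The map $\gamma^j\Phi$ is the Frobenius endomorphism of a twist of $\bar X$ over $\F_p$. By the Lefschetz trace formula, the number of points of this twist lies in $1+\tau_j+p\Z$. Comparing with \eqref{eq:fulton}, and using $H^1(\bar X,\mathcal O)=0$, we get
\begin{equation}\label{eq:congruence}
\tau_j\in\Z,\qquad \tau_j\equiv\tr\bigl(\gamma^j\Phi\mid H^2(\bar X,\mathcal O)\bigr)\pmod p.
\end{equation}

Let $V$ be the $\zeta$-eigenspace of $\gamma$ in $T\otimes\overline{\Q}_\ell$, so that $\dim V=\frac12\dim T^+$. The trace of $\Phi$ on $V$ is $\delta=\frac16\sum_{j=0}^5\zeta^{-j}\tau_j$. It is an algebraic integer, so $\delta\in\Z[\zeta]$. By \eqref{eq:congruence} and Lemma \ref{lem:hasse}, the reduction map $\Z[\zeta]\to\F_p$ sends $\delta$ to $11$ and its complex conjugate $\bar\delta$ to $-2$. In particular, the integer $\delta\bar\delta$ is prime to $p$.

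Suppose that $\dim T^+=4$, and let $\alpha,\beta$ be the two eigenvalues of $\Phi$ on $V$. Then
$$\bar\delta=\frac{p^2}\alpha+\frac{p^2}\beta=\frac{p^2\delta}{\alpha\beta}.$$
Put $\varepsilon=\delta/\bar\delta$. Both $p^2\varepsilon=\alpha\beta$ and $\delta\bar\delta\,\varepsilon=\delta^2$ are algebraic integers, so $\varepsilon\in\Z[\zeta]$. Since $|\varepsilon|=1$, we get $\varepsilon^6=1$, that is, $\delta^6=\bar\delta^{\,6}$. But modulo $19$ we have $11^6\equiv1$ and $(-2)^6\equiv7$. This contradiction shows that $\dim T^+=6$ and $\rho(X)=43$.
\end{proof}

\begin{remark}\label{rem:dense}
Lemmas \ref{lem:plus} and \ref{lem:minus} give $\rho(X_t)\in\{43,45\}$ whenever $E_t$ is isogenous to $\C/\Z[i]$. The branch points $\pm\xi_1,\pm\xi_2$ of $E_t$ satisfy $(\xi_1/\xi_2+\xi_2/\xi_1)^2=4(1-t)$, so $j(E_t)$ is not constant. Since the points of $\Q(i)$ are dense in the upper half plane, such $t$ are dense in $\C$. We do not know whether the value $45$ occurs.
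\end{remark}

\end{document}
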